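\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\fre}{Fr\'echet\xspace}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Front}{\textnormal{\textsc{Front}}}
\newcommand{\Ins}{\textnormal{\textsc{Insert}}}

\title{Local-\fre Polyline Simplification in 2D\\
Has a Simple Almost-Quadratic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To simplify a polyline under the local \fre distance, one keeps as few of its
$n$ vertices as possible such that every new segment is within a given \fre
distance of the piece it replaces. Storandt and Zink showed that in the
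Euclidean plane this takes $\oh(n^2\log n)$ time and $\oh(n)$ space. They
maintain a wavefront of circular arcs in a balanced search tree, and most of
their proof concerns the ways in which a new circle can cut this wavefront.

We give a much shorter proof in which the wavefront is never constructed.
From each vertex, only the rays toward later vertices matter, and these can be
sorted in advance. The algorithm then needs two pointers into the sorted list
and one array of vertex indices, used as a Li--Chao tree. Its correctness rests
on two properties that pass from a pair of rays to all rays between them, and
each is proved in a few lines. The algorithm is deterministic, never intersects
two circles, and needs no general position assumption.
\end{abstract}

\section{Introduction}

Polyline simplification is a classical problem of computational geometry, with
uses in cartography, vector graphics, and trajectory analysis. The input is a
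polyline with $n$ vertices and a threshold $\delta$. We may replace a piece of
the polyline by the segment between its end vertices, called a \emph{shortcut},
if the segment and the piece have distance at most $\delta$. The goal is to
keep as few vertices as possible. Because every shortcut is compared only with
its own piece, the distance is said to be measured \emph{locally}.

Imai and Iri~\cite{II} reduced the problem to finding a shortest path. For the
Hausdorff distance, their cubic running time was lowered to $\oh(n^2\log n)$ by
Melkman and O'Rourke~\cite{MO} and to $\oh(n^2)$ by Chan and Chin~\cite{CC}.
For the \fre distance, Godau~\cite{Godau} gave a cubic algorithm, Buchin et
al.~\cite{Buchin} achieved $\oh(n^{5/2+\varepsilon})$ time, and Storandt and
Zink~\cite{SZ} achieved $\oh(n^2\log n)$ time; see also~\cite{SSZ}. We know of
no better bound, and of no simpler proof of it than theirs.

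\subsection{Related Work}

Melkman and O'Rourke describe the possible shortcuts from one vertex by a cone
and a chain of circular arcs, called the \emph{wedge} and the \emph{wavefront}
in~\cite{SZ}. Guibas, Hershberger, Mitchell, and Snoeyink~\cite{GHMS} treat the
\fre distance as the problem of stabbing disks in a prescribed order. They solve
the variant with freely placed output vertices in $\oh(n^2\log^2 n)$ time.
Storandt and Zink combine these two approaches.

Regions of ordered stabbers with a fixed starting point also appear in
subtrajectory clustering~\cite{HHO} and in approximate streaming
simplification~\cite{CHJ}.

The Li--Chao tree~\cite{Li}, which dates from 2012 and is popular in
programming contests, evaluates the envelope of a growing set of lines at
prescribed positions. It does so without computing the vertices of the envelope.

\subsection{Contribution}

We give a short and self-contained proof of the main theorem of~\cite{SZ}.

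\begin{theorem}[Storandt and Zink]\label{thm:main}
Given a polyline with $n$ vertices in the Euclidean plane and a threshold
$\delta\ge0$, a minimum-size simplification under the local \fre distance can
be computed in $\oh(n^2\log n)$ time and $\oh(n)$ space.
\end{theorem}

The new step is to keep only the fewer than $n$ rays from the starting vertex
toward later vertices. On a single ray, the \fre condition is a comparison of
two numbers. The wedge becomes an interval in the sorted list of rays, and we
narrow it by testing and discarding rays at its two ends
(Section~\ref{sec:algorithm}). Thus we only ever need the \emph{value} of the
wavefront on a given ray, and a Li--Chao tree supplies it
(Section~\ref{sec:structure}). It no longer matters how many arcs the wavefront
has, in which order they appear, or how often and in which pattern a circle
cuts it.

The other ingredients have precedents. The sweep from each vertex and the
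linear-space dynamic program are as in~\cite{SZ}, following~\cite{II,MO,GHMS}.
Lemma~\ref{lem:wedge} expresses the known convexity of stabbing regions; see,
e.g.,~\cite{CHJ}. Lemma~\ref{lem:dominance} is a variant of the lemma
in~\cite{SZ} that the near arcs of two equal circles meet at most once. The
data structure is Li's, adapted to a shrinking domain. We prove everything
that we use.

\section{Preliminaries}

We define the problem, recall two earlier algorithms, and fix our notation.

\subsection{Basic Definitions}

Let $L=\langle p_1,\dots,p_n\rangle$ be a polyline in $\mathbb{R}^2$; its
vertices need not be distinct. We write $|x|$ for the Euclidean norm and $C_j$
for the closed disk of radius $\delta$ around $p_j$. As usual, we compute on a
real RAM with square roots.

The \emph{\fre distance} of two curves is the infimum, over all simultaneous
continuous traversals from start to end without backtracking, of the largest
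distance between the two moving points. For $i<k$, the shortcut
$\langle p_i,p_k\rangle$ is \emph{valid} if its \fre distance to
$\langle p_i,p_{i+1},\dots,p_k\rangle$ is at most $\delta$. A
\emph{simplification} is a subsequence of $L$ from $p_1$ to $p_n$ in which any
two consecutive vertices form a valid shortcut. The following description of
validity is standard~\cite{GHMS}.

\begin{observation}\label{obs:stab}
The shortcut $\langle p_i,p_k\rangle$ is valid if and only if it visits points
$x_{i+1}\in C_{i+1},\dots,x_{k-1}\in C_{k-1}$ in this order, where points may
coincide.
\end{observation}

\begin{proof}
Given such points, put $x_i=p_i$ and $x_k=p_k$, and traverse each pair of
segments $p_jp_{j+1}$ and $x_jx_{j+1}$ simultaneously at constant speeds. By
convexity of the norm, the distance stays at most $\delta$. Conversely, a valid
shortcut has such points for every radius $\delta+\varepsilon>\delta$. Let
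$\varepsilon\to0$ and take a convergent subsequence.
\end{proof}

\subsection{Imai--Iri Algorithm}\label{sec:ii}

Let $d_i$ be the least number of valid shortcuts leading from $p_i$ to $p_n$.
Then $d_n=0$ and
\[
 d_i=1+\min\{d_k : k>i \text{ and } \langle p_i,p_k\rangle\text{ is valid}\}.
\]
We evaluate this for $i=n-1,\dots,1$ and store a minimizing $k$ for each $i$.
Following these indices from $p_1$ gives an optimal simplification. The
shortcuts from $p_i$ can be forgotten once $d_i$ is known. Our task is therefore
to list the valid shortcuts from one vertex in $\oh(n\log n)$ time and $\oh(n)$
space.

\subsection{Storandt--Zink Algorithm}

For comparison, we recall how this task is solved in~\cite{SZ}. Each new circle
is intersected with the wavefront, the wedge is narrowed, and arcs are clipped,
removed, and inserted in a balanced search tree. The update distinguishes nine
cases, of which five remain after symmetric and impossible ones are set aside.
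The analysis comprises eleven lemmas. For instance, it shows that a circle cuts
the wavefront at most twice, that one pattern of two cuts is impossible, and
that a disk contributing an arc contains the entire wavefront. We need neither
these three facts nor the case distinction.

\subsection{Definitions and Notation}

Fix $i$ and translate the plane so that $p_i$ is the origin. Let $s>i$ be the
first index with $0\notin C_s$. In Observation~\ref{obs:stab}, we can take
$x_j=0$ for all $i<j<s$. Hence the shortcuts to $p_{i+1},\dots,p_s$ are valid,
and for longer shortcuts we may ignore the disks before $C_s$. If $s$ does not
exist, all shortcuts from $p_i$ are valid and we are done.

From now on, a \emph{ray} is a ray that starts at the origin and meets $C_s$.
We identify it with its unit direction vector. The rays fill a cone of angle
less than $\pi$, so they are linearly ordered by angle. A ray $v$ lies
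\emph{between} $u$ and $u'$ in this order exactly if $v=\alpha u+\beta u'$ for
some $\alpha,\beta\ge0$.

If a ray $u$ meets $C_j$, then $\{t\ge0: tu\in C_j\}$ is an interval
$[a_j(u),b_j(u)]$. These \emph{entry} and \emph{exit distances} are
\begin{equation}\label{eq:ab}
 a_j(u)=\max\{0,\,u\cdot p_j-w\},\quad b_j(u)=u\cdot p_j+w,\quad
 \text{where } w=\sqrt{\delta^2-|p_j|^2+(u\cdot p_j)^2}.
\end{equation}
For $j\ge s$, a ray $u$ \emph{survives} $j$ if there are numbers
$0<t_s\le\dots\le t_j$ with $t_\ell u\in C_\ell$ for all $s\le\ell\le j$. We
call such a sequence a \emph{witness}. Positivity is no restriction because
$0\notin C_s$, and every ray survives $s$. For a ray that meets
$C_s,\dots,C_j$, we put
\[
 f_j(u)=\max\{a_s(u),\dots,a_j(u)\}.
\]
In the language of~\cite{SZ}, the surviving rays form the wedge, and $f_j$ is
the wavefront in polar coordinates.

\section{Local-\fre Simplification on Sorted Rays}\label{sec:algorithm}

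In this section, we show how to list the valid shortcuts from $p_i$, given a way
to evaluate $f_j$.

\subsection{Outline}

Call an index $k>s$ a \emph{target} if $p_k\ne0$ and the half-line from the
origin through $p_k$ meets $C_s$. By Observation~\ref{obs:stab}, no other $k>s$
gives a valid shortcut. We sort the $m<n$ targets by the angles of their rays,
breaking ties arbitrarily, and record the position of each target. Let
$u_1,\dots,u_m$ be the resulting list of rays.

We keep a shrinking interval $[\lo,\hi]$ of \emph{active} positions, initially
$[1,m]$. We also keep a set of disks, initially $\{C_s\}$, with two operations:
\begin{itemize}
\item $\Ins(j)$ adds $C_j$ to the set. It requires that all active rays meet
 $C_j$.
\item $\Front(r)$ returns, for an active position $r$, the largest entry
 distance of $u_r$ into a disk of the set.
\end{itemize}
Section~\ref{sec:structure} implements both operations. For $j=s+1,\dots,n$,
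the algorithm performs the following round.
\begin{enumerate}
\item \textbf{Report.} If $j$ is a target, its position $r$ is active, and
 $\Front(r)\le|p_j|$, report $\langle p_i,p_j\rangle$.
\item \textbf{Trim.} Say that an active position $r$ \emph{fails} if $u_r$
 misses $C_j$ or $\Front(r)>b_j(u_r)$.\\
 While $\lo\le\hi$ and $\lo$ fails, increase $\lo$ by one.\\
 While $\lo\le\hi$ and $\hi$ fails, decrease $\hi$ by one.
\item \textbf{Insert.} If $\lo>\hi$, stop. Otherwise, call $\Ins(j)$.
\end{enumerate}

\subsection{Correctness}

We first justify the two tests, which concern one ray at a time.

\begin{lemma}\label{lem:ray}
Let $j>s$.
\begin{enumerate}
\item[(a)] A ray $u$ survives $j$ if and only if it survives $j-1$, meets
 $C_j$, and has $f_{j-1}(u)\le b_j(u)$.
\item[(b)] If $j$ is a target with ray $u$, then $\langle p_i,p_j\rangle$ is
 valid if and only if $u$ survives $j-1$ and $f_{j-1}(u)\le|p_j|$.
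\end{enumerate}
\end{lemma}

\begin{proof}
Every witness $t_s,\dots,t_{j-1}$ for $u$ satisfies
$a_\ell(u)\le f_\ell(u)\le t_\ell\le b_\ell(u)$ for all $\ell$. So if there is
a witness, then $f_s(u),\dots,f_{j-1}(u)$ is one, and its last term is the
smallest possible. Now $u$ survives $j$ exactly if it meets $C_j$ and some
witness has $t_{j-1}\le b_j(u)$. By Observation~\ref{obs:stab}, the shortcut
in~(b) is valid exactly if some witness has $t_{j-1}\le|p_j|$.
\end{proof}

Next we show that it suffices to trim at the two ends.

\begin{lemma}\label{lem:wedge}
If two rays $u$ and $u'$ survive $j$, then so does every ray between them.
\end{lemma}

\begin{proof}
Let $(t_\ell)$ and $(t'_\ell)$ be witnesses for $u$ and $u'$, and let
$v=\alpha u+\beta u'$ be a ray with $\alpha,\beta\ge0$. The positive numbers
$\tau_\ell=(\alpha/t_\ell+\beta/t'_\ell)^{-1}$ are non-decreasing in $\ell$, and
\[
 \tau_\ell v=\frac{\alpha\tau_\ell}{t_\ell}\,(t_\ell u)
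            +\frac{\beta\tau_\ell}{t'_\ell}\,(t'_\ell u')
\]
is a convex combination of two points of $C_\ell$. Hence $(\tau_\ell)$ is a
witness for $v$.
\end{proof}

\begin{lemma}\label{lem:correct}
The algorithm reports exactly the valid shortcuts $\langle p_i,p_j\rangle$ with
$j>s$.
\end{lemma}

\begin{proof}
We claim that before round $j$, the active positions are exactly those whose
rays survive $j-1$. This holds for $j=s+1$. Assume it for $j$. The stored disks
are $C_s,\dots,C_{j-1}$, so $\Front(r)=f_{j-1}(u_r)$ for active $r$. By
Lemma~\ref{lem:ray}(b), Step~1 decides correctly. By Lemma~\ref{lem:ray}(a), an
active position fails exactly if its ray does not survive $j$. Thus Step~2
discards no survivor. If it leaves no position, no later shortcut is valid.
Otherwise, $u_{\lo}$ and $u_{\hi}$ survive $j$, and by Lemma~\ref{lem:wedge} so
do all active rays. This proves the claim for $j+1$, and it shows that the
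requirement of $\Ins(j)$ is met.
\end{proof}

\section{The Entry-Distance Data Structure}\label{sec:structure}

It remains to implement $\Ins$ and $\Front$. For this we need one fact about
two disks.

\subsection{Comparing Two Disks}

For a ray $u$ that meets both $C_g$ and $C_h$, we say that $g$ \emph{dominates}
$h$ on $u$ if $a_g(u)\ge a_h(u)$.

\begin{lemma}\label{lem:dominance}
If $g$ dominates $h$ on two rays, then it does so on every ray between them.
\end{lemma}

\begin{proof}
By convexity, all rays in between meet both disks, and by~\eqref{eq:ab}, $a_g$
and $a_h$ are continuous there. Suppose that $a_g(v)<a_h(v)$ for such a ray
$v$. Then $p_g\ne p_h$ and $0\notin C_h$. By the intermediate value theorem,
there is a ray with $a_g=a_h>0$ on each side of $v$. These two rays enter both
disks at points $x$ and $y$, respectively, so $x\ne y$ lie on both circles.

As the radii are equal, $p_g,x,p_h,y$ is a rhombus; put $z=x-p_g=p_h-y$. Where
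a ray enters a disk, its inner product with the outer normal is at most $0$.
Applied to $C_g$ at $x$ and to $C_h$ at $y$, this gives
$z\cdot x\le0\le z\cdot y$. We obtain the contradiction
\[
 \delta^2=|y-p_g|^2=|z+(y-x)|^2=\delta^2+2z\cdot(y-x)+|y-x|^2>\delta^2.
 \qedhere
\]
\end{proof}

\subsection{Maintenance under the Euclidean Norm}

The data structure is an array $G[1..m]$ of disk indices, all initially $s$. We
access it as in a binary search: starting from the range $[1,m]$, a range
$[\lambda,\rho]$ is probed at $c=\lfloor(\lambda+\rho)/2\rfloor$ and splits
into $[\lambda,c-1]$ and $[c+1,\rho]$. Note that this position $c$ is probed in
the search for $r$ if and only if $r\in[\lambda,\rho]$.

$\Front(r)$ returns the maximum of $a_{G[c]}(u_r)$ over the positions $c$
probed in the search for $r$, including $r$ itself.

$\Ins(j)$ starts with $h=j$ and $[\lambda,\rho]=[1,m]$, and repeats the
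following step until the range is empty. Here $c$ is the current probe,
\emph{going right} sets $\lambda=c+1$, and \emph{going left} sets $\rho=c-1$.
\begin{itemize}
\item If $c$ is not active, go right if $c<\lo$ and left if $c>\hi$.
\item If $c$ is active, one of $G[c]$ and $h$ dominates the other on at least
 two of the three rays $u_{\lo},u_c,u_{\hi}$, counted with repetition. Swap
 $G[c]$ and $h$ if necessary so that this one is $G[c]$. Then go right if
 $G[c]$ dominates $h$ on both $u_{\lo}$ and $u_c$, and go left otherwise.
\end{itemize}
All entry distances used here exist, since every active ray meets every disk
of the set.

\begin{lemma}\label{lem:structure}
The operations $\Ins$ and $\Front$ are correct and take $\oh(\log n)$ time each.
\end{lemma}

\begin{proof}
Both operations spend constant time per probe of one binary search. Initially
$\Front$ is correct, and shrinking $[\lo,\hi]$ does not affect this. Consider an
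insertion, and let $F(r)$ be the value that $\Front(r)$ should return
afterwards. We claim that after every step, each active $r$ satisfies
\[
 F(r)=\begin{cases}
  \max\{\Front(r),\,a_h(u_r)\} & \text{if } r\in[\lambda,\rho],\\
  \Front(r) & \text{otherwise.}
 \end{cases}
\]
This holds at the start. A swap only exchanges two terms of the maximum in the
first line, and it does not affect the second line. It remains to check that
$\Front(r)\ge a_h(u_r)$ whenever an active position $r$ leaves the range.

If $c$ is not active, no active position leaves. If $c$ is active and we go
right, then $G[c]$ dominates $h$ on $u_{\lo},\dots,u_c$ by
Lemma~\ref{lem:dominance}. If we go left, then $G[c]$ dominates $h$ on
$u_{\hi}$ and on one of $u_{\lo},u_c$, and hence on $u_c,\dots,u_{\hi}$. In both
cases, every active $r$ that leaves has
$\Front(r)\ge a_{G[c]}(u_r)\ge a_h(u_r)$. This proves the claim. At the end the
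range is empty, so $\Front(r)=F(r)$ for all active $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$. Finding $s$, sorting the targets, and initializing $G$ take
$\oh(n\log n)$ time. Each round makes at most one call of $\Ins$, and at most
three calls of $\Front$ plus one for each position it discards. A position is
discarded at most once, so there are $\oh(n)$ calls in total. By
Lemmas~\ref{lem:correct} and~\ref{lem:structure}, we obtain all valid shortcuts
from $p_i$ in $\oh(n\log n)$ time and $\oh(n)$ space. Reusing this space for
every $i$, the dynamic program of Section~\ref{sec:ii} finds an optimal
simplification in $\oh(n^2\log n)$ time and $\oh(n)$ space.
\end{proof}

\subsection{Extension to Other L$_p$ Norms}

Storandt and Zink extend their theorem to L$_p$ norms, assuming that a circle
of the norm can be intersected in constant time with a line and with another
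circle. We need only the first of these two operations.

\begin{corollary}
Theorem~\ref{thm:main} holds in the L$_p$ norm for every $p\in(1,\infty)$ for
which a line and an L$_p$ circle can be intersected in constant time.
\end{corollary}

\begin{proof}
The norm is irrelevant for $\delta=0$, so let $\delta>0$. We let $C_j$ be the
L$_p$ disk, which is smooth and strictly convex, and keep Euclidean lengths
along rays. The assumed operation replaces~\eqref{eq:ab}, and only
Lemma~\ref{lem:dominance} has to be checked. Each $a_j$ is still continuous:
either it is identically $0$, or it describes in polar coordinates the near arc
of $C_j$ between the two tangents from the origin. So we obtain $x\ne y$ as
before.

A common point $q$ of the two circles gives a chord from $q-p_g$ to $q-p_h$ of
the circle around the origin. A strictly convex curve has at most two chords of
a given length and direction, so $x$ and $y$ are the only common points. The
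reflection $q\mapsto p_g+p_h-q$ swaps the circles and has just one fixed point,
so it swaps $x$ and $y$. Hence, if $z$ is the outer normal of $C_g$ at $x$, then
$-z$ is the outer normal of $C_h$ at $y$. Again $z\cdot x\le0\le z\cdot y$,
whereas strict convexity of $C_g$ gives $z\cdot(y-x)<0$.
\end{proof}

\section{Conclusions and Future Work}

Once the directions of the possible shortcuts are sorted, two pointers and an
array suffice to simplify a planar polyline optimally under the local \fre
distance in $\oh(n^2\log n)$ time. The geometry that remains is in
Lemma~\ref{lem:wedge}, which uses only that disks are convex, and in
Lemma~\ref{lem:dominance}, which concerns only two disks.

Our algorithm pays for sorting even if the wavefront is small. It therefore
does not replace the separate $\oh(n^2)$ bounds of~\cite{SZ} for the L$_1$ and
L$_\infty$ norms and for light polylines. We leave open whether quadratic time
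can be reached for all polylines in the Euclidean norm.

\end{document}
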